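\documentstyle[prd,aps]{revtex}
\newcommand{\kt}{k_\bot}
\newcommand{\ab}{\bar\alpha}
\newcommand{\av}[1]{\langle #1 \rangle}
\begin{document}

\title{High-energy limit of the Geometrical Multi-Chain Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\draft
\maketitle

\begin{abstract}
The high-energy limit of the Geometrical Multi-Chain model is derived for a
running coupling dipole cascade in the soft approximation. Gluon recombination
in the chain frame changes the QCD multiplicity growth $\exp(c\sqrt{\ln s})$
into $\ln^2 s$ for gluons and $\ln^3 s$ for hadrons. With one gluon per cell
the coefficients are found exactly, as Laplace transforms of non-global gap
probabilities, and the limiting multiplicity distribution is fixed by the
impact parameter distribution alone.
\end{abstract}

\pacs{13.85.Hd, 12.38.Cy, 13.87.Fh, 12.40.-y}

\section{Introduction}

The Geometrical Multi--Chain (GMC) model of Wibig (Ref.\ \cite{gmc}) carries
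the two--chain picture of Ref.\ \cite{g2c} to collider energies. Each chain
radiates gluons as a colour dipole (Ref.\ \cite{dip}), nearby gluons are
recombined, and the chain is cut at the remaining ones before it hadronizes.
Monte Carlo results were shown to agree with data up to the Tevatron energy.
The fitted recombination distance, 1.45, was compared with the cell size 11/6
of Discrete QCD (Ref.\ \cite{dqcd}), and the model was offered as a basis for
extrapolation. It was later applied to cosmic rays (Ref.\ \cite{cr}). What the
extrapolation leads to has not, to our knowledge, been determined.

Much is known about cascades without such recombination. The mean multiplicity
grows as $\exp(c\sqrt{\ln s})$ times a power of $\ln s$, and the fluctuations
obey KNO scaling (Refs.\ \cite{basics,lambda}). The mean subjet multiplicity
has been resummed to next-to-next-to-double logarithmic accuracy
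(Ref.\ \cite{mss}), and the effect of energy conservation on the KNO tail is
treated in Ref.\ \cite{dw}. Discrete QCD is built to keep this growth, and it
draws new cells on the phase space opened by every gluon
(Refs.\ \cite{dqcd,ugo,quant}). None of these results applies to the GMC model,
where all gluons are compared in one common three--dimensional momentum space.

In this paper that problem is solved at leading order in $\ln s$. We obtain the
growth laws of the gluon and hadron multiplicities for the closest--pair
recombination of Ref.\ \cite{gmc}, with one gluon of each pair retained. For
the rule of one gluon per cell, which that procedure was meant to realize, we
also obtain the exact coefficients, all multiplicity moments and the gluon
rapidity distribution. The main step is to show that a cell is occupied, with
probability tending to one, exactly when the cascade has entered the
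corresponding angular region before reaching the scale of that cell. This
connects a total multiplicity with the non-global logarithms of Dasgupta and
Salam (Ref.\ \cite{ds}) and with the Banfi--Marchesini--Smye (BMS) equation
(Ref.\ \cite{bms}).

\section{Geometrical Multi-Chain Model}

A proton--proton collision at impact parameter ${\bf b}$ produces two
quark--diquark chains, each of mass
\begin{equation}
W \ = \ M_0+X^\alpha\left({\sqrt s\over2}-M_0\right),\qquad
X={\Omega({\bf b})\over\Omega(0)}\in(0,1] ,
\label{mass}
\end{equation}
where $\Omega$ is the overlap of the two matter distributions. In
${\rm e^+e^-}$ annihilation there is one quark--antiquark chain with
$W=\sqrt s$ and $X=1$.

After radiation and recombination every effective gluon is split into a
$q\bar q$ pair with equal momenta. This cuts the chain into pieces which
hadronize independently. A piece of mass $M$ gives $1+n_{q\bar q}$ first rank
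hadrons, where $n_{q\bar q}$ is Poisson distributed with mean
\begin{equation}
\av{n_{q\bar q}} \ = \ X^\beta\left[A\ln_+M+O(1)\right] .
\label{had}
\end{equation}
Here $\ln_\pm x=\max(\pm\ln x,0)$, and the bounded term contains the constant
and the low mass correction of Ref.\ \cite{gmc}. The values fitted there are
$\alpha=0.28$, $\beta=0.4$ and $A=6.7$. We denote by $n_g$ and $n_h$ the
numbers of effective gluons and of first rank hadrons.

\section{Soft Gluon Emission}

We set $\Lambda_{\rm QCD}=1$ and $L=\ln W^2$. A parton has transverse momentum
$p$, height $\kappa=\ln p^2$, rapidity $y$ and azimuth $\phi$ in the chain
frame. Two partons have the squared mass
$$
s_{ab}=p_ap_bD_{ab}^2,\qquad D_{ab}^2=2(\cosh\Delta y-\cos\Delta\phi).
$$
A dipole $(a,b)$ emits a gluon $z$ and is replaced by $(a,z)$ and $(z,b)$.
Emissions are ordered in $q=\ln\kt^2$, $\kt^2=s_{az}s_{zb}/s_{ab}$, which
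decreases from $L$ to a fixed cutoff $q_0>0$. We call $q$ the time. The rate is
\begin{equation}
dP=\ab(q)\,dq\,d\nu,\qquad \ab={\alpha_0\over q},\qquad
d\nu={dy'd\phi'\over2\pi}=w\,{dy\,d\phi\over2\pi},\qquad
w={p_z^2\over\kt^2}={D_{ab}^2\over D_{az}^2D_{zb}^2},
\label{rate}
\end{equation}
where $\alpha_0=18/(33-2n_f)$ and primes refer to the dipole rest frame. An
emission is allowed if $s_{az},s_{zb}<s_{ab}$. If $b$ is the diquark, the
extended source condition of Ref.\ \cite{dip} is imposed in the form
$s_{az}<s_{ab}/\kt$. We use the soft approximation at large $N_c$: the rate is
eikonal and the emitters keep their momenta.

The undivided chain starts to radiate at rapidity $y$ when $q=H(y)$, where
\begin{equation}
H=L-2|y|\quad(q\bar q),\qquad
H=\min(L+2y,\;L/2-y)\quad(q\hbox{--}qq).
\end{equation}
These are triangles of base $L$ and height $hL$, with $h=1$ and $h=2/3$
respectively.

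Recombination acts on the points $(\ln p_x^2,\ln p_y^2,y)$ with a distance
parameter $\delta>0$, the $\delta{\rm y_g}$ of Ref.\ \cite{gmc}. Divide this
space into cubic cells with lower corners $\delta(n_1,n_2,n_3)$. A cell is
labelled by its slab $n_3$, its height $\kappa_c=\delta\max(n_1,n_2)$ and its
offset $m=n_1-n_2$. Its gluons have $\kappa_c\le\kappa<\kappa_c+\delta+\ln2$,
and their directions lie, apart from boundaries, in
\begin{equation}
R_m=\left\{n_3\delta<y<(n_3+1)\delta,\quad
|\ln\cot^2\phi-m\delta|<\delta\right\},
\end{equation}
a union of four rectangles. Only cells inside the phase space of the chain,
$0<\kappa_c<H(n_3\delta)$, are used, and gluons outside them are dropped. We
consider two rules.

{\em Cell rule.} One gluon, chosen in any way, is kept in each occupied cell.

{\em Pair rule.} The closest pair is merged repeatedly until all distances are
at least $\delta$. Ref.\ \cite{gmc} does not specify the momentum of a merged
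pair. We keep one of the two gluons, with probability proportional to its $p$.

Retained gluons keep their colour order. Their rapidities are then redrawn
uniformly and independently within their slabs, much as gluons are spread over
their tiles in Refs.\ \cite{dqcd,quant}. This last step is needed only for the
lower bounds on $n_h$.

One bound needs none of these choices. A cell is made of eight cubes of diameter
less than $\delta$, so it holds at most eight gluons at mutual distances
$\ge\delta$. Take any cascade and any merging prescription which leave such a
separated set, with $p\,e^{|y|}\le W$ and $|p_x|,|p_y|>e^{-K}$. The gluons then
lie in a cube of side $L+2K$, and at every energy
\begin{equation}
n_g\ \le\ 8\left[1+(L+2K)/\delta\right]^3 .
\label{pack}
\end{equation}
The true growth is slower, and finding it requires the dynamics.

\section{Gaps in the Cascade}

Below $C$ and $c$ are positive constants independent of $L$. They may depend on
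auxiliary parameters fixed before $L\to\infty$, unless that dependence is
displayed. The {\em drift} of a quantity is its expected change per unit
decrease of $q$.

We use the planar form of soft emission (Ref.\ \cite{hatta}). For a reference
rapidity $y_0$ put
\begin{equation}
\zeta=e^{y-y_0+i\phi},\qquad Z={\zeta\over1+\zeta},\qquad
E={p\over|Z||1-Z|},\qquad H_0=H(y_0).
\end{equation}
Then $s_{ab}=E_aE_b|Z_a-Z_b|^2$, and the chain ends sit at $Z=0,1$ with
$E=We^{\pm y_0}$. For slab $n_3$ we take $y_0=n_3\delta-1$, so that $Z$ is a
smooth coordinate near the slab. We write $a,b$ also for the positions of the
ends of a dipole, $d=b-a$, and $a+\xi d$ for the position of the emitted gluon.
With $\varrho=|\xi|/|1-\xi|$, Eq.(\ref{rate}) and its limits become
\begin{equation}
d\nu={d^2\xi\over2\pi|\xi|^2|1-\xi|^2},\qquad
E_z={\kt\over|d||\xi||1-\xi|},\qquad -u_a<\ln\varrho<u_b ,
\label{plane}
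\end{equation}
where $u_e=\ln(E_e|d|/\kt)$, reduced by $q/2$ for the diquark. Between emissions
each $u_e$ grows at speed at least $1/2$.

The first estimate says that gluons emitted long after their own height has been
passed are collinear to earlier ones.

\medskip\noindent{\bf Lemma 1.} {\em For large $L$ there is an event ${\cal G}$
of probability at least $1-\exp(-L^{2/3}/2)$ on which the following holds for
every $q$. Each gluon with $\kappa\ge q+L^{3/4}$ is present at time $q$, or is
connected to a gluon present at time $q$ by links, each joining a gluon to an
end of its parent dipole. The total $(y,\phi)$ length of all these links is less
than $\exp(-L^{2/3})$.}

\noindent{\em Proof.} Let $\gamma$ be the generation of a dipole and
$\mu=\ln s_{ab}-q$. In an emission $\mu$ is divided into two non-negative parts,
with rate at most $\ab$ per unit length. The drift of
$V=\sum e^{\gamma+\theta\mu}$, summed over dipoles, is therefore at most
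$(\theta+2e\ab/\theta)V$. Taking $\theta=L^{-1/2}$ gives
$\av{V(q_0)}\le\exp(C\sqrt L\ln L)$. Let ${\cal G}$ be the event
$V(q_0)\le\exp(L^{2/3})$. Its probability follows from Markov's inequality. On
${\cal G}$ there are at most $\exp(L^{2/3})$ dipoles and $L^{2/3}$ generations.

Let $z$ be emitted after time $q$ with $\kappa_z\ge q+L^{3/4}/2$, so that
$\ln w\ge L^{3/4}/2$. Choose $y_0=y_z$ and let $a$ be the end nearer to $z$ in
$\zeta$. Then $|\zeta_a-\zeta_b|\le2|\zeta_z-\zeta_b|$, and
$$
w^{1/2}={|\zeta_a-\zeta_b|\over|\zeta_z-\zeta_a||\zeta_z-\zeta_b|}
\le{2\over|\zeta_z-\zeta_a|}.
$$
So the link from $z$ to $a$ is shorter than $\exp(-L^{3/4}/5)$. The condition
$s_{zb}<s_{ab}$ gives $p_z<4p_a/|\zeta_a|<5p_a$, hence $\kappa_a>\kappa_z-4$.
Each link lowers the generation, so the total loss of height is at most
$4L^{2/3}<L^{3/4}/2$. The step can thus be repeated until a gluon present at
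time $q$ is reached. There are at most $\exp(L^{2/3})$ links in all. $\Box$

\medskip
Next we control the size of the chain and the effect of the limits in
Eq.(\ref{plane}). Define the sums over dipoles
$$
S_\sigma=\sum|d|^\sigma,\qquad
U=\sum|d|\left(e^{-u_a/2}+e^{-u_b/2}\right).
$$

\noindent{\bf Lemma 2.} {\em There is a constant $\lambda$ such that, for
$q\ge q_0$,
\begin{equation}
\av{S_1(q)},\ \av{S_{1/2}(q)}\ \le\ (L/q)^\lambda .
\label{mom}
\end{equation}
The probability that a parton present at time $q$ has
$1/2<y-y_0<\delta+3/2$ and lies within $\theta\le2$ of a given azimuth is at
most
\begin{equation}
C\,\theta^{1/2}(L/q)^\lambda .
\label{azi}
\end{equation}
For fixed $\eta>0$ and $\eta L\le q\le H_0$,
\begin{equation}
\av{U(q)}\ \le\ C\left[L^{-1}+e^{-(H_0-q)/4}\right].
\label{U}
\end{equation}
If $H_0\ge\eta L$, then at time $H_0$ the total length $S'$ of all dipoles but
one, attached to a chain end, satisfies $\av{\min(S',1)}\le C/L$.}

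\noindent{\em Proof.} An emission adds
$|d|^\sigma(|\xi|^\sigma+|1-\xi|^\sigma-1)\ge0$ to $S_\sigma$. For
$\sigma=1/2$ and $1$ the bracket is $\nu$--integrable. The drift is at most
$C\ab S_\sigma$, which gives Eq.(\ref{mom}).

List the partons of the widened slab in colour order. The set of azimuths within
$\theta$ of one of them has measure at most
$$
2\theta+\sum\min(2\theta,|\Delta\phi|)\le
2\theta+C\theta^{1/2}\sum|\Delta Z|^{1/2}\le C\theta^{1/2}S_{1/2},
$$
by subadditivity of the square root. Rotation invariance gives Eq.(\ref{azi}).

For a chain end $u_e=u_e^{(0)}+\ln|d|$, where $u_e^{(0)}$ is the value for the
undivided chain. For $q\le H_0$ we have $u_e^{(0)}\ge(H_0-q)/2$, so the two
chain ends contribute at most $2S_{1/2}e^{-(H_0-q)/4}$ to $U$. The rest, $U_g$,
consists of terms $(|d|\kt/E_e)^{1/2}$, which decay at rate $1/4$ between
emissions. An emission multiplies two old terms by $|\xi|^{1/2}$ and
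$|1-\xi|^{1/2}$, and it adds
$$
|d|\,|\xi|^{1/2}|1-\xi|^{1/2}\left(|\xi|^{1/2}+|1-\xi|^{1/2}\right).
$$
The positive parts of these changes are $\nu$--integrable. The drift of $U_g$ is
then at most $-U_g/4+C\ab(U_g+S_1)$. Initially $U_g=0$, and $\ab\le C/L$. Hence
$\av{U_g}\le C/L$.

For $q\ge H_0$ one chain end, say $b$, has $u_b^{(0)}\le(H_0-q)/2$. Let $S'$
omit the dipole attached to it, and stop when $S'$ exceeds 1. Until then this
dipole has $|d|\le2$. Since
$\int_{\ln\varrho<u}|\xi|\,d\nu\le Ce^u$, the drift of $S'$ is at most
$C\ab(S'+e^{(H_0-q)/2})$. Integration from $L$ to $H_0$ gives the last claim.
$\Box$

\medskip
We now find the probability that $R_m$ is empty. Let $\nu_\epsilon$ be $\nu$
restricted to $\epsilon<\varrho<1/\epsilon$. The reference cascade is the one in
which every dipole emits at rate $\nu_\epsilon$ in a time $t$, with no other
limits. Its probability of no emission into $R_m$ solves the BMS equation with a
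collinear cutoff,
\begin{equation}
\partial_tg^\epsilon(a,b)=\int d\nu_\epsilon
\left[\Theta(z\notin R_m)\,g^\epsilon(a,z)g^\epsilon(z,b)-g^\epsilon(a,b)\right],
\qquad g^\epsilon|_{t=0}=1 .
\label{bms}
\end{equation}
We put $g_m(t)=\lim_{\epsilon\to0}g^\epsilon(0,1)$. That dipole showers
reproduce BMS evolution is well known (Refs.\ \cite{ds,showers}), and the
regulated equation and its limit are studied in Ref.\ \cite{lmn}. We need a
uniform statement for the cascade of Eq.(\ref{rate}), including
decorrelation, so we give a proof. Let $R^{\pm\omega}$ denote $R_m$ with each
side moved outwards or inwards by a small $\omega$.

\medskip\noindent{\bf Lemma 3.} {\em The limit $g_m(t)$ exists and is
continuous. Fix $m$ and $\eta$. Uniformly for $\eta L\le q\le H_0$, any region
between $R^{-\omega}$ and $R^{+\omega}$ is empty at time $q$ with probability
\begin{equation}
g_m(t)+O(\omega)+o(1),\qquad t=\alpha_0\ln(H_0/q).
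\label{gap}
\end{equation}
For two regions $R_m$, $R_{m'}$ in slabs at least $\sqrt L$ apart, each taken at
such a time, the covariance of the events that they are empty is $o(1)$.}

\noindent{\em Proof.} Let $\chi\ge0$ be smooth and supported in the widened
slab. Put
$$
F_\chi=\exp\left(-\sum|\chi(a)-\chi(b)|\right),
$$
and let $G_t(a,b)$ be its mean in the reference cascade started from $(a,b)$.
It obeys Eq.(\ref{bms}) without the factor $\Theta$.

{\em Regularity.} The reference chain is the image under $\xi\mapsto a+\xi d$ of
a random polygon from 0 to 1, whose length $\ell$ has
$\av\ell\le e^{Ct}$ uniformly in $\epsilon$. The exponent in $F_\chi$ is at most
$C|d|\ell$, so $1-G_t\le C|d|$. Move one end by $\Delta$. Each vertex moves by
at most $\Delta\ell$, and the edge vectors change by $\Delta\ell$ in total. As
$\chi$ has two bounded derivatives, the exponent changes by at most
$C(\Delta\ell+\Delta|d|\ell^2)$. Using $\min(1,x)\le\sqrt x$ for the second
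term,
\begin{equation}
|G_t(a',b)-G_t(a,b)|\le C\left[\Delta+(\Delta|d|)^{1/2}\right],
\qquad\Delta=|a'-a| .
\label{hold}
\end{equation}
With $x=\min(|\xi|,|1-\xi|)$ and $\psi=x+x^{1/2}$ it follows that
\begin{equation}
|G_t(a,z)G_t(z,b)-G_t(a,b)|\le C|d|\,\psi(\xi).
\label{jump}
\end{equation}
Direct integration shows that $\int\psi\,d\nu$ is finite and that
\begin{equation}
\int_{\ln\varrho<-u}\psi\,d\nu+\int_{\ln\varrho>u}\psi\,d\nu\le Ce^{-u/2},
\qquad
\int_{\rm disc}|d|\,\psi\,d\nu\le C(|d|r)^{1/2},
\label{ints}
\end{equation}
for any real $u$ and any disc of radius $r$ in the $Z$ plane. The second bound
holds because $\psi\,d\nu\le Cx^{-3/2}d^2\xi$. In particular $G_t(0,1)$ is
Lipschitz in $t$, uniformly in $\epsilon$.

{\em Comparison.} In the true cascade define, for $q\le q'\le H_0$,
$$
{\cal M}(q')=\prod_{\rm dipoles}G_{\alpha_0\ln(q'/q)}(a,b).
$$
Then ${\cal M}(q)=F_\chi(q)$. By Eq.(\ref{hold}) and the last part of Lemma 2,
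$\av{|{\cal M}(H_0)-G_t(0,1)|}\le CL^{-1/2}$. The drift of ${\cal M}$ comes only
from emissions allowed in one cascade and not in the other. By
Eqs.(\ref{jump}) and (\ref{ints}) its modulus is at most
$C\ab(U+\epsilon^{1/2}S_1)$. Lemma 2 then gives
\begin{equation}
|\av{F_\chi(q)}-G_t(0,1)|\le C(\epsilon^{1/2}+L^{-1/2}).
\label{comp}
\end{equation}
The first term on the left does not depend on $\epsilon$, and the second does
not depend on $L$ at fixed $t$. So both converge to a common limit $G_t[\chi]$.
The same limit results if $\chi$ and the reference frame are translated by a
bounded amount in $(y,\phi)$.

{\em Sharp boundaries.} Let $J(R)$ be the indicator that $R$ is empty. Choose
$\chi_-$ supported in $R^{-\omega}$ and at least $1/\omega$ on $R^{-2\omega}$.
Choose $\chi_+$ supported in $R^{+2\omega}$ and at least $1/\omega$ on
$R^{+\omega}$. Then
\begin{equation}
F_{\chi_+}-\omega\le J(R^{+\omega})\le J(R^{-\omega})\le F_{\chi_-},\qquad
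F_{\chi_-}-F_{\chi_+}\le\omega+J(R^{-2\omega})-J(R^{+2\omega}).
\label{sand}
\end{equation}
Average the last difference over translations of $R_m$ in a unit box. For any
configuration the result is $O(\omega)$. Indeed, the translations for which a
rectangle contains a parton form a union of congruent rectangles. Such a union
meets each coordinate line of the box in a bounded number of intervals. Widening
the rectangles by $4\omega$, first in $y$ and then in $\phi$, therefore adds an
area $O(\omega)$. By translation invariance of the limit,
$G_t[\chi_-]-G_t[\chi_+]\le O(\omega)$. Eq.(\ref{sand}) holds in both cascades,
which proves the existence and continuity of $g_m$ and Eq.(\ref{gap}).

{\em Decorrelation.} Form ${\cal M}_1$ and ${\cal M}_2$ for the two slabs, each
in its own coordinate $Z$. Set each equal to its $G_t(0,1)$ before its time
$H_0$, and freeze it after its final time. Both lie in $[0,1]$. The change of
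$\av{{\cal M}_1{\cal M}_2}$ is bounded by the errors in Eq.(\ref{comp}) plus the
mean of
$$
\int\ab\,dq'\sum\int|\Delta{\cal M}_1||\Delta{\cal M}_2|\,d\nu ,
$$
where $\Delta{\cal M}_i$ is the jump at an emission. Every emission is at least
$\sqrt L/2-C$ away from one of the slabs. In the coordinate of that slab it
falls in a disc of radius $r=Ce^{-\sqrt L/2}$ around 0 or 1. By
Eqs.(\ref{mom}), (\ref{jump}) and (\ref{ints}) the extra term is at most
$Cr^{1/2}$. So the two variables $F_{\chi_-}$ decorrelate. They differ from the
indicators by $O(\omega)+o(1)$ in the mean, and $\omega$ is arbitrary. $\Box$

\medskip\noindent{\bf Lemma 4.}
\begin{equation}
2\left(1-e^{-\delta t}\right)\ \le\ \sum_m[1-g_m(t)]\ \le\ C(1+t).
\label{sum}
\end{equation}

\noindent{\em Proof.} Take a slab at the apex of the triangle. Directions in
$R_m$ are within $e^{-(|m|-1)\delta/2}$ of a coordinate axis. Eq.(\ref{azi})
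bounds the probability that $R_m$ is not empty by $Ce^{Ct-|m|\delta/4}$. This
gives the upper bound, and it allows the limit $L\to\infty$ to be taken under
the sum.

While the slab is empty, some dipole has its ends on opposite sides of it, and
so has $|d|\ge c$. On a circle of fixed $y$ between its ends, $w$ is
proportional to a product of two Poisson kernels. Its azimuthal average is
$$
{1-r_a^2r_b^2\over(1-r_a^2)(1-r_b^2)}\ \ge\ 1,\qquad r_e=e^{-|y-y_e|}.
$$
If $U\le L^{-1/2}$, the limits in Eq.(\ref{plane}) remove only discs of radius
at most $2U^2/|d|$ around the ends. The rate into the slab is then at least
$\ab(\delta-o(1))$. By Eq.(\ref{U}) the times with $U>L^{-1/2}$ contribute
$O(L^{-1/2})$ to the mean of $\int\ab\,dq$. So the slab is empty with
probability at most $e^{-\delta t}+o(1)$. Almost every direction in the slab
belongs to two regions $R_m$. $\Box$

\section{Occupied Cells}

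We first show that large offsets are rare. For a given slab and height let $m_*$
be the largest $|m|$ of an occupied cell, or zero if there is none. Put
$q_*=\max(q_0,\kappa_c-L^{3/4})$.

\medskip\noindent{\bf Lemma 5.} {\em For integer $x\ge0$,
$\ P(m_*>x)\le C(L/q_*)^\lambda e^{-x\delta/8}$.}

\noindent{\em Proof.} If $m_*>x$, some gluon of the slab with
$\kappa\ge\kappa_c$ is within $e^{-x\delta/2}$ of a coordinate axis. Let
$x\le\sqrt L$. On ${\cal G}$, a parton present at time $q_*$ then lies in the
widened slab within twice that angle, and Eq.(\ref{azi}) applies. The complement
of ${\cal G}$ has probability less than $e^{-x\delta/8}$. For $x>\sqrt L$ use
Eq.(\ref{azi}) at time $q_0$, with $L^\lambda\le Ce^{x\delta/8}$. $\Box$

\medskip
The next statement turns the counting of cells into a gap problem.

\medskip\noindent{\bf Lemma 6.} {\em Fix $m$ and $\eta$. Uniformly over cells
with $\eta L<\kappa_c<(1-\eta)H_0$, the events ``the cell is occupied'' and
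``$R_m$ contains a parton at time $\kappa_c$'' differ with probability $o(1)$.}

\noindent{\em Proof.} If the cell is occupied and ${\cal G}$ holds,
$R^{+\omega}$ contains a parton at time $\kappa_c-L^{3/4}$. This event includes
the second event of the lemma, and by Lemma 3 their probabilities differ by
$O(\omega)+o(1)$. This proves one direction.

For the other direction Lemma 3 lets us assume that $R^{-\omega}$ contains a
parton at time $\kappa_c$. We select one dipole and follow its descendants.

{\em Starting dipole.} The chain has to leave $R^{-\omega/2}$. So the dipoles
with an end in that region have total length at least $c\omega$. Dipoles shorter
than $d_0$ have total length at most $d_0^{1/2}S_{1/2}$. Except with probability
$Cd_0^{1/2}/\omega$, there is thus a dipole with $|d|\ge d_0$ and an end $a$ in
$R^{-\omega/2}$. We call $a$ the marked end.

The ray through $a$ crosses the cell over an interval of $\kappa$ of length
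$\delta-|\ln\cot^2\phi_a-m\delta|$, which is bounded below. So there are
$r>0$ and $0<c_1<1$, depending on $\omega$, and an energy $E_*$ within a
constant factor of $e^{\kappa_c/2}$, with the following property. Every gluon
within $r$ of the starting position of $a$ and with
\begin{equation}
E_*<E_z<(1+c_1)E_*
\label{target}
\end{equation}
lies in the cell. By Eq.(\ref{U}) we may assume $U\le L^{-1/2}$. Then
$u_b\ge0$ and $E_a\ge d_0L\kt\ge4E_*$.

{\em Following the dipole.} Define
$$
v_1=\ln(E_*|d|/\kt),\qquad v_2=v_1+u_b,\qquad Y=e^{-v_1/2}+e^{-v_2/2}.
$$
At the start $Y\le C$. Put $\xi_0=\min(1/2,\,e^{-v_1}/6)$. When the followed
dipole emits, proceed as follows.

(i) If $|\xi|\le\xi_0$, follow $(z,b)$ and mark $z$. Eq.(\ref{plane}) gives
$E_z\ge4E_*$. The variables $v_1$ and $v_2$ change by $\ln|1-\xi|$ and
$2\ln|1-\xi|$, so $Y$ increases by at most $C|\xi|Y$.

(ii) Otherwise follow $(a,z)$ and keep the mark. The new values are
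$v_1+\ln|\xi|$ and $v_1+\ln\varrho$. The increase of $Y$ is at most
$e^{-v_1/2}[\max(|\xi|^{-1/2}-1,0)+\varrho^{-1/2}]$. Its integral over
$|\xi|>\xi_0$ is at most $Ce^{-v_1/2}\xi_0^{-1/2}\le C(1+Y)$.

The marked end therefore always has $E_a\ge4E_*$, and the drift of $Y$ is at
most $-Y/4+C\ab(1+Y)$. Fix $K>1$. For $\kappa_c/K\le q\le\kappa_c-\sqrt L$ we
obtain $\av Y\le C/L$. The marked end moves only in case (i), by $|\xi||d|$. Its
mean total displacement up to time $\kappa_c/K$ is at most
$C\int\ab\,(\kt/E_*)\,dq\le C/L$.

{\em Emission into the cell.} Suppose $Y\le1/10$, so that
$e^{-v_1},e^{-v_2}\le1/100$. Near $\xi=0$, Eq.(\ref{target}) selects the ring
$$
e^{-v_1}/(1+c_1)<|\xi||1-\xi|<e^{-v_1}.
$$
Its $\nu$--measure is at least $c_2=\frac12\ln(1+c_1)$. The whole ring is
allowed, because $e^{-u_a}\le e^{-v_1}/4$ and
$e^{u_b}=e^{v_2-v_1}\ge100\,e^{-v_1}$. It lies within $2\kt/E_*=o(1)$ of the
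marked end.

Thus, with probability tending to one, the rate of emission into the cell
integrated over the above range of $q$ is at least $c_2\alpha_0\ln K-o(1)$. The
probability that no event occurs although the integrated rate reaches $x$ is at
most $e^{-x}$. So the cell stays empty with probability at most
$K^{-c_2\alpha_0}+o(1)$. Now let $K\to\infty$, then $d_0\to0$, then
$\omega\to0$. $\Box$

\section{Results and discussion}

The coefficients in the results are
\begin{equation}
I_j\ =\ {1\over\alpha_0}\int_0^\infty dt\;e^{-(j+1)t/\alpha_0}
\sum_{m=-\infty}^\infty[1-g_m(t)],\qquad j=0,1 .
\label{I}
\end{equation}
They depend only on $\alpha_0$ and $\delta$, not on the cutoff $q_0$. By
Eq.(\ref{sum}) they are finite, and
\begin{equation}
I_j\ \ge\ {2\alpha_0\delta\over(j+1)(j+1+\alpha_0\delta)}\ >\ 0 .
\end{equation}
Convergence below is in every norm $\|\cdot\|_k=\av{|\cdot|^k}^{1/k}$,
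$1\le k<\infty$.

We begin with the gluons of a single chain. Write $H(y)=L\hat H(y/L)$.

\medskip\noindent{\bf Theorem 1.} {\em Under the cell rule, for continuous $f$
and $j=0,1$, the sum over effective gluons satisfies
\begin{equation}
L^{-2-j}\sum_if(y_i/L)\,\kappa_i^j\ \longrightarrow\
{I_j\over\delta^2}\int_{-1/2}^{1/2}f(u)\hat H(u)^{j+1}du .
\label{T1}
\end{equation}
In particular $n_g/L^2\to hI_0/(2\delta^2)$.}

\noindent{\em Proof.} At a given slab and height at most $2m_*+1$ cells are
occupied. Lemma 5 gives $\|2m_*+1\|_k\le C[1+\ln(L/q_*)]$. By Minkowski's
inequality $\|n_g\|_k\le CL^2$. In the same way the number of occupied cells
with $\kappa_c\le\eta L$ or $\kappa_c\ge(1-\eta)H_0$ has norm at most
\begin{equation}
\left[C\eta\ln(e/\eta)+o(1)\right]L^2 .
\label{low}
\end{equation}
Among the other cells, those with $|m|>m_0$ contribute a norm which, divided by
$L^2$, tends to zero uniformly as $m_0\to\infty$.

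For the remaining cells Lemmas 3 and 6 give the occupation probability
$1-g_m(\alpha_0\ln(H/\kappa_c))+o(1)$. They also give covariance $o(1)$ for all
pairs of cells except a fraction $O(L^{-1/2})$. The normalized sum over these
cells therefore has vanishing variance. Its mean is a Riemann sum of step
$\delta$ in $y$ and $\kappa_c$ for
$$
{1\over\delta^2L^{2+j}}\sum_m\int dy\,f(y/L)\int d\kappa\,\kappa^j
\left[1-g_m\left(\alpha_0\ln(H/\kappa)\right)\right].
$$
Put $\kappa=He^{-t/\alpha_0}$, and let $m_0\to\infty$ and $\eta\to0$. This
proves Eq.(\ref{T1}) in probability. All norms are bounded, so it holds in every
norm. $\Box$

\medskip
Next come the hadrons.

\medskip\noindent{\bf Theorem 2.} {\em Under the cell rule, for a single chain
and uniformly in $X$,
\begin{equation}
{n_h\over L^3}\ \longrightarrow\ {Ah^2I_1\over6\delta^2}\,X^\beta .
\label{T2}
\end{equation}}

\noindent{\em Proof.} The piece between neighbouring gluons $i$, $i+1$ has
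$M_i^2=p_ip_{i+1}D^2/4$, and $(\Delta y_i)^2\le D^2\le4e^{|\Delta y_i|}$. Hence
\begin{equation}
-\ln_-|\Delta y_i|-C\ \le\ \ln_+M_i-{\kappa_i+\kappa_{i+1}\over4}\ \le\
{|\Delta y_i|\over2}+C .
\label{piece}
\end{equation}
The two end pieces contribute $O(L)$. Since the rapidities are redrawn, each
$\ln_-|\Delta y_i|$ has bounded moments for any given cascade. The left side of
Eq.(\ref{piece}) thus sums to $O(L^2)$ in norm.

We show that $\sum|\Delta y_i|=o(L^3)$. Each term is $O(L)$, so convergence in
probability is enough. By Eq.(\ref{low}), pieces with an end in a cell of height
at most $\eta L$ contribute $[C\eta\ln(e/\eta)+o(1)]L^3$.

For the other pieces take the chain at time $q=\eta L-L^{3/4}$. Measure its
total variation in rapidity, with $y$ clipped to the range of the cells. The
rapidity clipped to one slab is a Lipschitz function of that slab's $Z$. By
Eq.(\ref{mom}) the mean variation is therefore $O(L)$. Now insert the gluons
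used by the links of Lemma 1, in order of emission. Each is inserted next to the
parton to which it is linked, so on ${\cal G}$ the variation grows by at most
twice the total length of the links. The resulting polygon contains, in colour
order, all gluons with $\kappa\ge\eta L$. Deleting vertices cannot increase the
variation, and redrawing adds at most $2\delta n_g$. These pieces therefore
contribute $O(L^2)$ in probability. Letting $\eta\to0$ proves the claim.

It follows that $\sum\ln_+M_i=\frac12\sum\kappa_i+o(L^3)$. Theorem 1 with $j=1$
and $\int\hat H^2du=h^2/3$ gives $h^2I_1L^3/(6\delta^2)$ for this sum. The
bounded terms in Eq.(\ref{had}) and the one extra hadron per piece add $O(L^2)$.
The Poisson fluctuations add $O(L^{3/2})$. $\Box$

\medskip
For ${\rm e^+e^-}\rightarrow{\rm hadrons}$ this gives
\begin{equation}
\av{n_g}\simeq{I_0\over2\delta^2}\ln^2s,\qquad
\av{n_h}\simeq{AI_1\over6\delta^2}\ln^3s ,
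\end{equation}
and all normalized moments tend to one.

For proton--proton collisions let the distribution of $X$ be independent of
energy (geometrical scaling). By Eq.(\ref{mass}), $L=\ln s+O(1)$ at fixed $X$.
There are two chains with $h=2/3$. The norms of $n_h/\ln^3s$ are bounded
uniformly in $X$, so we may average over $X$:
\begin{equation}
\av{n_h}\simeq{4AI_1\over27\delta^2}\av{X^\beta}\ln^3s,\qquad
C_k={\av{n_h^k}\over\av{n_h}^k}\ \longrightarrow\
{\av{X^{k\beta}}\over\av{X^\beta}^k}.
\label{pp}
\end{equation}
The limiting KNO function is the distribution of $X^\beta/\av{X^\beta}$. It
vanishes beyond $1/\av{X^\beta}$ and does not depend on $\alpha_0$ or $\delta$.
A narrow distribution at each impact parameter is an old hypothesis
(Ref.\ \cite{cy}). Here it follows from the recombination. For example, a
Gaussian overlap at small opacity makes $X$ uniform, and then
$C_k\to(1+\beta)^k/(1+k\beta)$. With $\beta=0.4$ this is $C_2\to1.09$ and
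$C_3\to1.25$. The broadening which the cascade supplied at collider energies in
Ref.\ \cite{gmc} therefore disappears in the limit.

Eq.(\ref{T1}) also gives the rapidity distribution of the effective gluons.
Averaged over intervals of width proportional to $L$, it is
\begin{equation}
{dn_g\over dy}\ \simeq\ {I_0\over\delta^2}\,H(y).
\end{equation}
The distribution of each chain is triangular, and its height grows as $\ln s$.

The same powers hold for the closest--pair procedure.

\medskip\noindent{\bf Theorem 3.} {\em Under the pair rule, for a single chain,
fixed $X$ and large $L$,
\begin{equation}
cL^2\le\av{n_g}\le CL^2,\qquad cL^3\le\av{n_h}\le CL^3 .
\end{equation}}

\noindent{\em Proof.} At most eight gluons survive in each occupied cell, and
each piece gives $O(L)$ hadrons on average. The upper bounds follow from
Theorem 1.

For the lower bounds fix the cascade. Follow the representative of a given
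gluon, that is, the survivor into which it has been merged so far. Survivors do
not move, so the merging distances never decrease. Consider the stage in which
they lie in $[r,2r)$, where $r=2^{-n}\delta$ and $n\ge1$. The gluons are then at
least $r$ apart. By comparing volumes, each has at most $5^3-1=124$ others
within $2r$.

The transverse momenta in a merging pair differ by a factor below
$e^{\delta/2}$. Each partner thus survives with probability at least
$\pi_0=1/(1+e^{\delta/2})$. A representative lasts to the end of the stage with
probability at least $\pi_0^{124}$. So the mean number of replacements in the
stage is at most $\pi_0^{-124}$, and each moves the representative by less than
$2r$. Summing over stages, the mean total displacement is at most
$2\delta\pi_0^{-124}$. With probability at least $1/2$ the displacement is at
most twice this constant.

By Lemmas 3, 4 and 6, on average at least $cL^2$ cells with $\kappa_c>hL/2$ are
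occupied. Choose one gluon from each. On average at least half of them have a
final representative within the above distance, and a survivor can be that close
to only a bounded number of cells. So on average at least $cL^2$ survivors have
$\kappa>hL/2-C$. The left inequality in Eq.(\ref{piece}) gives the bound on
$\av{n_h}$. $\Box$

\medskip
These laws should be compared with the cascade of Eq.(\ref{rate}) without
recombination. For a $q\bar q$ chain it gives $\exp(2\sqrt{\alpha_0L})$ gluons,
up to a power of $L$ (Refs.\ \cite{basics,lambda}). Discrete QCD keeps this
exponential because its number of cells grows with every emission. In the GMC
model only $O(L^2)$ cells are reached, and a finite fraction of them is filled.
The two discretizations thus have different growth laws for every $\delta>0$.
The closeness of the fitted value 1.45 to 11/6 does not show that one realizes
the other. To keep the QCD growth, the recombination has to be changed in kind,
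for instance by applying it in the frame of each dipole as in Ref.\ \cite{dqcd}.

The limits of the results should be stated. Theorems 1--3 concern the soft
cascade and the two rules defined above. With recoil, or with addition of the
merged momenta, only Eq.(\ref{pack}) is proved. The coefficient for the pair
rule is not determined, and the integrals $I_j$ have not been evaluated
numerically. The derivation needs many more gluons than accessible cells. The
approach to the limit is slow, and the formulae are not a fit to accelerator or
cosmic ray data.

\section{Summary}

The energy dependence of the Geometrical Multi--Chain model, known so far from
simulations, has been derived in the high-energy limit for the soft dipole
cascade. For both cell and closest--pair recombination the number of effective
gluons grows as $\ln^2s$ and the number of first rank hadrons as $\ln^3s$. For
the cell rule the coefficients are the Laplace transforms of BMS gap
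probabilities in Eq.(\ref{I}), and the gluon rapidity distribution of each chain
is triangular. Under geometrical scaling the limiting multiplicity moments are
the geometrical ones of Eq.(\ref{pp}).

Recombination in the chain frame is therefore not a small correction to the
dipole cascade. It determines the asymptotic growth, and it removes the
contribution of the cascade to the limiting KNO function.

\end{document}
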